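\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\EE}{{\mathbf E}}
\newcommand{\QQ}{{\mathbf Q}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\DD}{{\mathcal E}}

\begin{document}
\title[Exceptional times for the dynamical discrete web]{Sticky paths and exceptional times for the dynamical discrete web}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the dynamical discrete web the increments of a system of coalescing random walks are resampled as an extra time parameter runs. At exceptional times the path from the origin violates almost sure properties of simple random walk. We compute the Hausdorff dimension of the set of these times for every property that is monotone, and for every property that is unaffected by polynomially subdiffusive changes to the path. This gives the exact dimensions of the subdiffusive and superdiffusive times, for which Fontes, Newman, Ravishankar and Schertzer, and Jenkins, obtained bounds. We also prove an integral test that decides which barriers the path can stay above. The main tool is a covariance inequality, found by conditioning one path of a sticky pair on the other.
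\end{abstract}

\maketitle

\section{Introduction}

Attach to each point $(x,n)\in{\mathbf Z}^2$ with $x+n$ even a sign $\xi_{x,n}(u)$ depending on a real parameter $u$. Let these signs be independent, stationary, right-continuous processes, each reversing at unit rate. For fixed $u$, stepping from $(x,n)$ to $(x+\xi_{x,n}(u),n+1)$ produces a system of coalescing simple random walks. The evolution of this system with $u$ is known as the dynamical discrete web. Our subject is the path from the origin,
\begin{equation}
S^u(0)=0,\qquad S^u(n+1)=S^u(n)+\xi_{S^u(n),n}(u).
\end{equation}

The model is due to Howitt and Warren, \cite{hw}, who identified $n^{-1/2}$ as the scale of $u$ on which paths of length $n$ change. On this scale $(S^0,S^u)$ becomes a sticky pair of Brownian motions. The local time at zero of their difference is $2\theta$ times the time they spend together, with $\theta$ proportional to $|u|\sqrt n$. In other words, the speed measure of the difference is Lebesgue measure plus an atom of order $1/\theta$. Howitt and Warren then studied the flow of kernels obtained by filtering, that is, by conditioning a path of one web on the other web.

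Let $\Gamma$ be the set of nearest neighbour paths $\bigl(\gamma(n);n\ge0\bigr)$ starting from $0$, and let $\QQ$ be the law of simple random walk on $\Gamma$. If $\QQ(A)=0$, then almost surely
\begin{equation}
\TT(A)=\{u\in{\mathbf R}: S^u\in A\}
\end{equation}
has Lebesgue measure zero, but it need not be empty. The study of such exceptional times goes back to dynamical percolation, \cite{hps}, \cite{schramm}, and to the dynamical random sequences of \cite{bhps}. For the web it was begun by Fontes, Newman, Ravishankar and Schertzer, \cite{fnrs}. They proved that $S^u$ is recurrent for all $u$, but that at some times it stays above a barrier $-j-K\sqrt n$. They gave upper and lower bounds, which do not agree, for the dimension of the set of these times. Jenkins, \cite{jenkins}, found times at which the path is subdiffusive on both sides, again with upper and lower bounds for the dimension. He also found superdiffusive times, with a lower bound. As far as we know, none of these dimensions has been determined.

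We will obtain all of them from one formula. For a finite path $\sigma$ having $|\sigma|$ steps, let $[\sigma]\subseteq\Gamma$ be the cylinder of its extensions. For a null Borel set $A$ put
\begin{equation}
\label{content}
\begin{split}
H_\beta(A)&=\inf\Bigl\{\sum_i2^{-|\sigma_i|}(|\sigma_i|+1)^{\beta/2}: A\subseteq\bigcup_i[\sigma_i]\Bigr\},\\
\beta(A)&=\sup\{\beta\ge0:H_\beta(A)=0\}.
\end{split}
\end{equation}
The exponent $\beta(A)$ involves no dynamics. It measures how fast the probabilities can decay in a Borel--Cantelli proof that $A$ is null. Call $A$ increasing if $\gamma\in A$ and $\gamma'\ge\gamma$ pointwise imply $\gamma'\in A$, and monotone if $A$ or $-A$ is increasing. Call $A$ macroscopic if $\gamma'\in A$ whenever $\gamma\in A$ and $\gamma'(n)-\gamma(n)=O(n^{1/2-\delta})$ for some $\delta>0$. We prove that if $A$ is monotone or macroscopic, then almost surely
\begin{equation}
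\label{formula}
\dim\TT(A)=1-\beta(A)\ \text{ if }\beta(A)\le1,\qquad \TT(A)=\emptyset\ \text{ if }\beta(A)>1.
\end{equation}
Here $\dim$ is Hausdorff dimension, with $\dim\emptyset=0$. The lower bound holds for every null Borel set.

For example, the times at which the path stays between $-j-K\sqrt n$ and $j+L\sqrt n$ for some $j$ have dimension $\bigl(1-p(K,L)\bigr)^+$, where $p(K,L)$ is the principal Dirichlet eigenvalue of the Ornstein--Uhlenbeck operator on $(-K,L)$. The case $L=\infty$ is the problem of \cite{fnrs}. The formula also yields sharp constants. Almost surely,
\begin{equation}
\label{constants}
\inf_u\,\limsup_{n\to\infty}\frac{|S^u(n)|}{\sqrt n}=1.3069\ldots,\qquad
\sup_u\,\limsup_{n\to\infty}\frac{S^u(n)}{\sqrt{n\log n}}=1.
\end{equation}

When $\beta(A)=1$, formula \eqref{formula} does not say whether exceptional times exist. Recurrence is a case of this kind. We settle the question for all receding one-sided barriers by an integral test. One consequence is a sharp form of the recurrence theorem of \cite{fnrs}: almost surely,
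\begin{equation}
\label{sharp}
\sup_u\,\liminf_{n\to\infty}\frac{\log n}{\sqrt n}\,S^u(n)=-\sqrt{2\pi}.
\end{equation}

The lower bounds come from combining the two ideas of Howitt and Warren, stickiness and filtering. We condition $S^u$ on the single path $S^0$, rather than on the whole web. It turns out that counting measure plus an atom riding on $S^0$ is preserved by the resulting kernels, whatever the path $S^0$ may be. Nash's method, \cite{nash}, then bounds the conditional probability that the two paths are together, uniformly in $S^0$. Because of this uniformity we can control the correlations of arbitrary events, however rare. The sticky pair is used in \cite{fnrs} too, but to decorrelate particular events defined by a sequence of boxes.

Section 2 collects elementary facts about $\beta(A)$. In Section 3 we filter the sticky pair and prove the covariance inequality, and in Section 4 we use it to construct exceptional times. Section 5 completes the proof of \eqref{formula}, and Section 6 computes the exponent in the examples. The integral test occupies Section 7. In Section 8 we show that \eqref{formula} fails for general sets, and that in higher dimensions there is a formula with no restriction on the set.

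\section{Preliminaries on null sets of paths}

We give $\Gamma$ the product topology, in which it is compact, and write $\FF_n$ for the $\sigma$-algebra generated by the first $n$ steps. Expectations under $\QQ$ are written $\QQ[\,\cdot\,]$, whilst $\PP$ and $\EE$ refer to the web. We abbreviate $S^0$ to $S$. The letters $c$ and $C$ denote positive constants, which may depend on fixed parameters and may change from line to line. The sum appearing in \eqref{content} will be called the cost of the cover.

\begin{proposition}
\label{prop:beta}
Let $A$ be a null Borel set and let $\beta>0$.
\begin{itemize}
\item[(1)] If $\beta<\beta(A)$, then $A\subseteq\limsup B_k$ for some $B_k\in\FF_{4^k}$ with $\QQ(B_k)\le C2^{-\beta k}$. Conversely, the existence of such events implies $\beta\le\beta(A)$.
\item[(2)] If $\beta>\beta(A)$, then some compact subset of $A$ carries a probability measure $\mu$ with
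\begin{equation}
\label{frostman}
\mu([\sigma])\le C2^{-|\sigma|}(|\sigma|+1)^{\beta/2}\qquad\text{for all }\sigma.
\end{equation}
Conversely, if a measure satisfying \eqref{frostman} charges $A$, then $\beta\ge\beta(A)$.
\end{itemize}
\end{proposition}

\begin{proof}
For (1), take covers of cost at most $2^{-j}$ for $j\ge1$, and pool them. A cylinder of length $n$ costs at least $2^{-n}$, so each point of $A$ lies in arbitrarily long cylinders from the pool. Let $B_k$ be the union of those with length in $(4^{k-1},4^k]$. For the converse, cover $A$ by the cylinders of length $4^k$ contained in $B_k$, for all $k\ge k_0$. Letting $k_0\to\infty$ shows that $H_{\beta'}(A)=0$ for every $\beta'<\beta$.

For (2), read the steps of a path as binary digits. The image of $A$ in $[0,1]$ is a Borel set of positive Hausdorff measure for the gauge $\varphi(t)=t(\log 1/t)^{\beta/2}$. By Frostman's lemma, see \cite[Chapter II]{carleson}, such a set carries a non-zero measure giving mass at most $\varphi(|I|)$ to every short interval $I$. This measure has no atoms. Pull it back to $\Gamma$, restrict it to a compact subset of $A$ of positive mass, and normalise. For the converse, \eqref{frostman} gives $\mu(A)\le CH_\beta(A)$.
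\end{proof}

Let $S^{[z]}$ be the path from the origin after the sign at the site $z$ has been reversed. For $B\in\FF_n$, let $\Pi(B)$ be the number of sites $z$ such that $S\in B$ and $S^{[z]}\notin B$. These sites must lie on $S$, so
\begin{equation}
\label{trivial}
\Pi(B)\le n\one(S\in B).
\end{equation}

\begin{proposition}
\label{prop:cover}
Suppose that $a,\beta>0$, and that $B_k\in\FF_{4^k}$ satisfy
\[
\QQ(B_k)\le C2^{-\beta k},\qquad \EE\bigl[\Pi(B_k)\bigr]\le C2^{(a-\beta)k}.
\]
Then almost surely $\TT(\limsup B_k)$ has dimension at most $1-\beta/a$ if $\beta\le a$, and is empty if $\beta>a$.
\end{proposition}

\begin{proof}
If $S^u\in B_k$ for some $u$ in a closed interval $I$, then either this holds at the right endpoint of $I$, or the path jumps out of $B_k$ during $I$. By stationarity the probability of this is at most $\QQ(B_k)+|I|\,\EE[\Pi(B_k)]$.

Divide $[0,1]$ into $\lceil2^{ak}\rceil$ equal intervals and keep those that meet $\TT(B_k)$. The intervals kept at stages $k\ge k_0$ cover $[0,1]\cap\TT(\limsup B_k)$. The expectation of $\sum|I|^\alpha$ over these intervals is at most $C\sum_{k\ge k_0}2^{(a-\beta-a\alpha)k}$. This tends to zero as $k_0\to\infty$ if $\alpha>1-\beta/a$. When $\beta>a$ we may take $\alpha=0$.
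\end{proof}

\section{Coupled paths}

Fix $u\neq0$, and write $S'=S^u$ and $\rho=e^{-2|u|}$. The pair $(S,S')$ is a Markov chain, whose law is unchanged by exchanging the two paths. They step independently when apart. When together, they take the same step with probability $(1+\rho)/2$. It follows that, conditionally on the entire path $S$ being $\gamma$, the path $S'$ is a time-inhomogeneous Markov chain with kernels
\begin{equation}
P_n(x,y)=\begin{cases}
\tfrac12\one(|y-x|=1)&\text{if }x\ne\gamma(n),\\
\tfrac{1-\rho}2\one(|y-x|=1)+\rho\one(y=\gamma(n+1))&\text{if }x=\gamma(n).
\end{cases}
\end{equation}
Write $P_{m,n}=P_mP_{m+1}\cdots P_{n-1}$. Positions at time $n$ are always understood to have the parity of $n$.

\begin{proposition}
\label{prop:nash}
For every $\gamma\in\Gamma$, all $m\le n$, and every starting point $x$,
\[
P_{m,n}\bigl(x,\gamma(n)\bigr)\le\frac{6}{(1-\rho)\sqrt{n-m+1}}.
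\]
\end{proposition}

\begin{proof}
Put $\pi_j(z)=1+\frac{\rho}{1-\rho}\one(z=\gamma(j))$. Then
\begin{equation}
\label{weights}
W_j(z,y):=\pi_j(z)P_j(z,y)=\tfrac12\one(|y-z|=1)+\frac{\rho}{1-\rho}\one\bigl(z=\gamma(j),\,y=\gamma(j+1)\bigr).
\end{equation}
Summing over $z$ gives $\pi_jP_j=\pi_{j+1}$. Moreover \eqref{weights} is symmetric under reversal of time. So the backward kernels $P_j^*(y,z)=W_j(z,y)/\pi_{j+1}(y)$ have the same form as the forward ones, for the reversed path.

For $j\ge m$ let $f_j(z)=P_{m,j}(x,z)/\pi_j(z)$ and $e_j=\sum_z\pi_j(z)f_j(z)^2$. Then $e_m\le1$. The value $f_{j+1}(y)$ is the average of $f_j$ with the weights $W_j(\cdot,y)$, and so
\begin{equation}
\label{dissipation}
\begin{split}
e_j-e_{j+1}&=\sum_{z,y}W_j(z,y)\bigl(f_j(z)-f_{j+1}(y)\bigr)^2\\
&\ge\frac14\sum_y\bigl(f_j(y+1)-f_j(y-1)\bigr)^2.
\end{split}
\end{equation}
Let $F=\max f_j$. Since $\sum\pi_jf_j=1$, we have $e_j\le F$ and $\sum f_j\le1$. Moving to the right from a maximum of $f_j$, we therefore reach a site where $f_j\le F/2$ within $2/F$ steps of size two. By Cauchy--Schwarz, the last sum in \eqref{dissipation} is at least $F^3/8$. Hence $e_{j+1}\le e_j-e_j^3/32$. This gives $e_{j+1}^{-2}\ge e_j^{-2}+1/16$, and thus
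\[
e_j\le\bigl(1+(j-m)/16\bigr)^{-1/2}.
\]

Define $f^*_j$ and $e^*_j$ in the same way for the backward chain started from $\gamma(n)$ at time $n$. They obey the same bound, with $n-j$ in place of $j-m$. Taking $j=\lfloor(m+n)/2\rfloor$, we find
\begin{multline*}
P_{m,n}\bigl(x,\gamma(n)\bigr)=\pi_n(\gamma(n))\sum_z\pi_j(z)f_j(z)f_j^*(z)\\
\le\frac{(e_je_j^*)^{1/2}}{1-\rho}\le\frac1{1-\rho}\Bigl(\frac{32}{n-m+1}\Bigr)^{1/2}.
\end{multline*}
\end{proof}

Let $\bigl(\GG_n;n\ge0\bigr)$ be the natural filtration of the pair $(S,S')$. Both paths are simple random walks relative to it.

\begin{theorem}
\label{thm:cov}
Consider any martingale on $(\Gamma,(\FF_n),\QQ)$, and let $M_n$ and $M_n'$ be its values along $S$ and $S'$ respectively. Then for $l\le m\le n$,
\begin{multline*}
\EE\bigl[M_nM_n'-M_mM_m'\,\big|\,\GG_l\bigr]\le\min\Bigl\{1,\frac6{(1-\rho)\sqrt{m-l+1}}\Bigr\}\\
\times\EE\bigl[(M_n-M_m)^2\,\big|\,\GG_l\bigr]^{1/2}\,\EE\bigl[(M_n'-M_m')^2\,\big|\,\GG_l\bigr]^{1/2}.
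\end{multline*}
\end{theorem}

\begin{proof}
There are $\FF_j$-measurable functions $\phi_j$ such that $M_{j+1}-M_j=\phi_j(S)\bigl(S(j+1)-S(j)\bigr)$, and likewise for $M'$. The left side is therefore
\[
\rho\sum_{j=m}^{n-1}\EE\bigl[\phi_j(S)\phi_j(S')\one(S(j)=S'(j))\,\big|\,\GG_l\bigr].
\]
Apply Cauchy--Schwarz to the sum and the expectation together, keeping the indicator in both factors. The square of the first factor is
\[
\sum_{j=m}^{n-1}\EE\Bigl[\phi_j(S)^2\,\PP\bigl(S'(j)=S(j)\,\big|\,S,\GG_l\bigr)\Bigm|\GG_l\Bigr].
\]
By Proposition \ref{prop:nash} the inner probability is at most the minimum in the statement. What remains is $\sum_j\EE[\phi_j(S)^2|\GG_l]=\EE[(M_n-M_m)^2|\GG_l]$. The second factor is treated by exchanging $S$ and $S'$.
\end{proof}

\section{An existence result}

We use the second moment method in the form familiar from dynamical percolation, \cite{hps}, \cite{schramm}.

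\begin{lemma}
\label{lem:second}
Let $B_k\in\FF_{4^k}$ be a decreasing sequence of events. Let $\Psi_k\ge0$ be $\FF_{4^k}$-measurable and vanish off $B_k$, with $\QQ[\Psi_k]\ge1$. Suppose that
\[
\EE\bigl[\Psi_k(S^0)\Psi_k(S^u)\bigr]\le g(u)\qquad\text{for all }k\text{ and }0<u\le1,
\]
where $\int_0^1u^{-\alpha}g(u)\,du<\infty$ for some $\alpha\in[0,1)$. Then almost surely $\TT(\bigcap B_k)$ is non-empty and has dimension at least $\alpha$.
\end{lemma}

\begin{proof}
Choose a continuous decreasing function $\psi(u)\ge u^{-\alpha}$ on $(0,1]$ with $\psi(0+)=\infty$ and $\int_0^1\psi g<\infty$. Let $\nu_k(du)=\Psi_k(S^u)\,du$ on $[0,1]$. Its mass has mean at least one and bounded second moment, and its energy $\iint\psi(|u-v|)\,\nu_k(du)\nu_k(dv)$ has bounded mean. By the Paley--Zygmund and Markov inequalities, with probability at least $c$ the mass is at least $1/2$ and the energy is at most $C$. Hence, with probability at least $c$, this happens for infinitely many $k$. On that event a subsequence converges weakly to a non-zero measure $\nu$ of finite energy, which has no atoms.

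Suppose that $u$ is not one of the countably many times at which a sign reverses, and that $S^u\notin B_k$. Then $S^v\notin B_k$ for all $v$ near $u$, so $u$ is outside the support of $\nu$. Thus $\nu$ is carried by $\TT(\bigcap B_k)$, and finiteness of its energy gives the bound on the dimension. Finally, the shift $u\mapsto u+1$ is ergodic, so almost surely the construction succeeds in some interval $[j,j+1]$.
\end{proof}

\begin{theorem}
\label{thm:general}
For every null Borel set $A$, almost surely
\[
1-\beta(A)\le\dim\TT(A)\le\bigl(1-\beta(A)/2\bigr)^+,
\]
and $\TT(A)$ is empty if $\beta(A)>2$.
\end{theorem}

\begin{proof}
The upper bound and the last assertion follow from Proposition \ref{prop:beta}(1), \eqref{trivial}, and Proposition \ref{prop:cover} with $a=2$.

For the lower bound suppose that $\beta(A)<\beta<1$, and take $\mu$ from Proposition \ref{prop:beta}(2). Its densities $M_n$ with respect to $\QQ$ on $\FF_n$ form a martingale of mean one, bounded by $C(n+1)^{\beta/2}$. Thus $\QQ[M_n^2]\le C(n+1)^{\beta/2}$. Apply Theorem \ref{thm:cov} with $l=0$, $m=4^j$ and $n=4^{j+1}$, and sum over $j$. For $0<u\le1$ we obtain
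\begin{equation}
\label{twotime}
\EE\bigl[M_{4^k}(S^0)M_{4^k}(S^u)\bigr]\le C+C\sum_{j\ge0}2^{\beta j}\min\Bigl\{1,\frac1{u2^j}\Bigr\}\le Cu^{-\beta}.
\end{equation}
The events $B_k=\{M_{4^k}>0\}$ decrease to the support of $\mu$, which lies in $A$. Lemma \ref{lem:second} now applies with any $\alpha<1-\beta$.
\end{proof}

\section{The dimension formula}

\begin{theorem}
\label{thm:main}
Let $A$ be a null Borel set which is monotone or macroscopic. Then almost surely $\dim\TT(A)=1-\beta(A)$ if $\beta(A)\le1$, and $\TT(A)$ is empty if $\beta(A)>1$.
\end{theorem}

Only the upper bound remains to be proved. The difficulty is that a cheap cover of $A$ need not share the structure of $A$. In the monotone case we repair the cover by solving an optimal stopping problem.

\begin{lemma}
\label{lem:stop}
Suppose that $A$ is increasing and that $H_\beta(A)=0$. For every $\epsilon>0$ there are increasing events $G_k\in\FF_{4^k}$, $k\ge0$, such that $G_0\subseteq G_1\subseteq\cdots$, $A\subseteq\bigcup G_k$, and, with $G_{-1}=\emptyset$,
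\[
\QQ(G_k\setminus G_{k-1})\le\epsilon2^{-\beta(k-1)}.
\]
\end{lemma}

\begin{proof}
Let $U$ be the union of a cover of $A$ of cost at most $\epsilon$. Let $U^\circ$ consist of those $\gamma$ such that every $\gamma'\ge\gamma$ lies in $U$. Then $U^\circ$ is increasing and $A\subseteq U^\circ\subseteq U$. It is open, because its complement is a projection of the compact set $\{(\gamma,\gamma'):\gamma\le\gamma',\ \gamma'\notin U\}$.

Write $w_n=(n+1)^{\beta/2}$. For a finite path $\sigma$, let $V(\sigma)$ be $2^{|\sigma|}$ times the infimum of the costs of covers of $U^\circ\cap[\sigma]$ by cylinders contained in $[\sigma]$. Its value at the path with no steps is at most $\epsilon$. If $\sigma+$ and $\sigma-$ are the two one-step extensions of $\sigma$, then
\begin{equation}
\label{bellman}
V(\sigma)=\min\Bigl\{w_{|\sigma|},\ \tfrac12\bigl(V(\sigma+)+V(\sigma-)\bigr)\Bigr\}.
\end{equation}
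Since $w$ is non-decreasing, $V(\sigma)=w_{|\sigma|}$ whenever $[\sigma]\subseteq U^\circ$. If $\sigma\le\sigma'$ have the same length, then every sequence of steps that continues $\sigma$ to a path in $U^\circ$ does the same for $\sigma'$. Hence $V(\sigma)\le V(\sigma')$.

Let $V_n(\gamma)$ be the value of $V$ at the first $n$ steps of $\gamma$, and let $T=\inf\{n:V_n\ge w_n\}$. Each event $\{T\le n\}$ is increasing, and $T$ is finite on the open set $U^\circ$. By \eqref{bellman}, $V_{n\wedge T}$ is a non-negative martingale. Thus $\QQ[w_T;T<\infty]\le\epsilon$, and we may take $G_k=\{T\le4^k\}$.
\end{proof}

In the macroscopic case we will use a cover that depends on the positions of the path at only a few times. Let $N_t$ be the number of sites $z$ for which $S^{[z]}(t)\neq S(t)$. The next proof uses the reflection of backward paths off forward paths, for which see \cite{stw}.

\begin{lemma}
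\label{lem:pivotal}
For all $t\ge1$ and $y>0$ we have $\PP(N_t>y\sqrt t)\le Ce^{-cy^2}$.
\end{lemma}

\begin{proof}
By symmetry it is enough to count the reversals that increase $S(t)$. For $m\le t$, let $r(m)$ be the least $x$ such that the path of the web from $(x,m)$ is strictly to the right of $S(t)$ at time $t$. Paths do not cross, so $r(m)\ge S(m)+2$, with equality for $m=t$, and
\[
r(m)=r(m+1)-\xi_{r(m+1)-1,m}(0).
\]
Call $m<t$ a contact if $r(m+1)-1=S(m)$. At a contact the sign in the display is $-1$, and $r(m)=S(m)+2$. Reversing the sign at $(S(m),m)$ increases $S(t)$ exactly when $m$ is a contact.

Given $S$, the signs off $S$ are independent and fair. Also $r(m+1)$ is determined by $S$ and the signs at times later than $m$. Let $Y_m$ be the sum of $r(j)-r(j+1)$ over those $j\in[m,t)$ which are not contacts. Then, given $S$, the process $Y_m$ is a martingale as $m$ decreases from $t$, with increments bounded by one. If $m$ is the earliest contact, the number of contacts equals
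\[
r(m)-r(t)-Y_m=S(m)-S(t)-Y_m.
\]
This is at most $2\max_{j\le t}|S(j)|+\max_{j\le t}|Y_j|$, and Azuma's maximal inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may suppose that $\beta(A)>0$. Fix $\beta\in(0,\beta(A))$.

First let $A$ be monotone, and so without loss of generality increasing. For an interval $I$, let $R^I$ be the path from the origin built from the signs $\max_{u\in I}\xi_{x,n}(u)$. This is the rightmost path used in \cite{fnrs} and \cite{ss}. If $u\in I\subseteq J$, then $S^u\le R^I\le R^J$. The steps of $R^I$ are independent with mean $1-e^{-|I|}\le|I|$. For $r>1$, the density of its law on $\FF_n$ therefore has $r$th moment under $\QQ$ at most $\cosh^n(r|I|)\le\exp(r^2|I|^2n/2)$. By H\"older's inequality,
\begin{equation}
\label{tilt}
\PP(R^I\in B)\le e^{r/2}\,\QQ(B)^{1-1/r}\qquad\text{if }|I|=2^{-k}\text{ and }B\in\FF_{4^k}.
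\end{equation}

Take the events $G_k$ of Lemma \ref{lem:stop}. Select a dyadic interval $I\subseteq[0,1]$ of length $2^{-k}$ if $R^I\in G_k\setminus G_{k-1}$. We claim that the selected intervals cover $\TT(A)\cap[0,1]$. For $u$ in this set, let $I_0\supseteq I_1\supseteq\cdots$ be dyadic intervals containing $u$, with $|I_k|=2^{-k}$. Since $S^u$ lies in some $G_k$, there is a least $k$ with $R^{I_k}\in G_k$. If $k\ge1$, then $R^{I_k}\le R^{I_{k-1}}\notin G_{k-1}$, so $R^{I_k}\notin G_{k-1}$. Thus $I_k$ is selected.

By \eqref{tilt}, the sum over the selected intervals satisfies
\[
\EE\Bigl[\sum|I|^\alpha\Bigr]\le C\epsilon^{1-1/r}\sum_{k\ge0}2^{k(1-\alpha-\beta(1-1/r))}.
\]
If $\alpha\ge0$ and $\alpha>1-\beta$, the series converges for large $r$. Letting $\epsilon\to0$ gives $\dim\TT(A)\le\alpha$. When $\beta>1$ we take $\alpha=0$ and find that $\TT(A)$ is empty.

Now let $A$ be macroscopic, and fix $0<\delta<\min(\beta,1)$. Divide each interval $[4^{k-1},4^k]$ into at most $C2^{\delta k}$ blocks with integer endpoints and length at most $2^{(2-\delta)k}$. Call the set of all the endpoints the skeleton. Say that a path is tame if, for all large $k$, it oscillates by at most $2^{(1-\delta/4)k}$ on each block in $[4^{k-1},4^k]$. The probability of failure at stage $k$ is at most $C2^{\delta k}\exp(-c2^{\delta k/2})$. So, by the last assertion of Theorem \ref{thm:general}, almost surely $S^u$ is tame for every $u$.

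For $\gamma\in\Gamma$, let $\QQ_\gamma$ be the law of the walk that agrees with $\gamma$ on the skeleton and consists of independent bridges in between. By Hoeffding's inequality for sampling without replacement and the Borel--Cantelli lemma, for all large $k$ the bridges at stage $k$ stay within $2^{(1-\delta/4)k}$ of their chords. If $\gamma$ is tame, then $\QQ_\gamma$-almost every path therefore differs from $\gamma$ by $O(n^{1/2-\delta/8})$. Hence $\QQ_\gamma(A)=1$ for every tame $\gamma\in A$.

Take the events $B_k$ of Proposition \ref{prop:beta}(1), and put
\[
B_k'=\{\gamma:\QQ_\gamma(B_k)\ge k^{-2}\}.
\]
For tame $\gamma\in A$ we have $\QQ_\gamma(\limsup B_k)=1$. So $\sum_k\QQ_\gamma(B_k)=\infty$, and $\gamma\in\limsup B'_k$. By Markov's inequality, $\QQ(B_k')\le k^2\QQ(B_k)\le C2^{-(\beta-\delta)k}$.

The event $B_k'$ depends only on the positions at the skeleton times $t\le4^k$, of which there are at most $C2^{\delta k}$. Thus $\Pi(B_k')$ is at most the sum of the corresponding $N_t$. By Lemma \ref{lem:pivotal} and \eqref{trivial},
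\[
\EE\bigl[\Pi(B_k')\bigr]\le C2^{(1+2\delta)k}\,\QQ(B_k')+C2^{(2+\delta)k}\exp(-c4^{\delta k}).
\]
Proposition \ref{prop:cover} applies with $a=1+2\delta$ and with $\beta-\delta$ in place of $\beta$. Letting $\delta\downarrow0$ and $\beta\uparrow\beta(A)$ completes the proof.
\end{proof}

\section{Slow and fast times}

We now compute the exponent in three examples. The calculations concern a single random walk. They resemble those for the slow and fast points of Brownian motion, \cite{breiman}, \cite{davis}, \cite{gp}, \cite{ot}.

If $W$ is a Brownian motion, then $e^{-t}W(e^{2t})$ is a stationary diffusion with generator $f''-xf'$. For $0<K<\infty$ and $0<L\le\infty$, let $p(K,L)$ be the least eigenvalue of $-f''+xf'$ on $(-K,L)$, with Gaussian weight and Dirichlet boundary conditions. It is continuous and strictly decreasing in each variable. We need two standard consequences of the eigenfunction expansion. First, the stationary diffusion stays in $(-K,L)$ for a time $t$ with probability at most $e^{-p(K,L)t}$. Second, suppose that $L<\infty$ and that $J\subset(-K,L)$ is a compact interval with $0$ in its interior. Then from any point of $J$, the diffusion stays in $(-K,L)$ up to time $t\ge1$, and ends in the interior of $J$, with probability at least $ce^{-p(K,L)t}$.

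\begin{theorem}
\label{thm:examples}
For each of the following sets $A$, with $K>0$, almost surely $\dim\TT(A)=1-\beta$ if $\beta\le1$, and $\TT(A)$ is empty if $\beta>1$.
\begin{itemize}
\item[(1)] The paths for which there is a $j$ with $-j-K\sqrt n\le\gamma(n)\le j+L\sqrt n$ for all $n$. Here $\beta=p(K,L)$.
\item[(2)] The paths with $\limsup\gamma(n)/\sqrt{n\log n}\ge K$. Here $\beta=K^2$.
\item[(3)] The paths with $\liminf\sqrt{(\log n)/n}\,\max_{m\le n}|\gamma(m)|\le K$. Here $\beta=\pi^2/(4K^2)$.
\end{itemize}
\end{theorem}

\begin{proof}
In (1), $A$ is contained in the macroscopic set $A^*$ of paths for which all limit points of $\gamma(n)/\sqrt n$ lie in $[-K,L]$. Write $p=p(K,L)$. By Theorems \ref{thm:general} and \ref{thm:main}, it suffices to show that $\beta(A)\le p\le\beta(A^*)$.

Fix a small $\epsilon>0$, and let $B_k$ be the event that $-K-\epsilon\le\gamma(n)/\sqrt n\le L+\epsilon$ for $4^{\epsilon k}\le n\le4^k$. Then $A^*\subseteq\limsup B_k$. In the Skorokhod embedding, the probability that $|S(\lfloor t\rfloor)-W(t)|>t^{1/3}$ for some $t\ge m$ decays faster than any power of $m$. Hence
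\[
\QQ(B_k)\le C2^{-(1-\epsilon)p(K+2\epsilon,L+2\epsilon)k},
\]
and Proposition \ref{prop:beta}(1) gives $\beta(A^*)\ge p$.

For the other inequality we may assume that $L<\infty$, by continuity of $p$. Choose an integer $m\ge2$ so large that the lower bound $ce^{-pt}$ above, at $t=m\log2$, exceeds $2\cdot2^{-m(p+\epsilon)}$. By Donsker's theorem and compactness of $J$, there is an even $n_0$ with the following property. If $n\ge n_0$ and the walk is in $J\sqrt n$ at time $n$, then with probability at least $2^{-m(p+\epsilon)}$ it stays in $(-K\sqrt i,L\sqrt i)$ for $n\le i\le4^mn$ and ends in $J\sqrt{4^mn}$. Define $\mu$ by fixing a path from $0$ to $0$ of length $n_0$, and then conditioning successively on these events, for $n=n_0,4^mn_0,\ldots$. This measure is carried by $A$ and satisfies \eqref{frostman} with exponent $p+\epsilon$. So $\beta(A)\le p$.

The sets in (2) and (3) are macroscopic, so we need only identify $\beta(A)$. The classical estimates for simple random walk are
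\begin{align*}
\QQ\bigl(\gamma(n)\ge K\sqrt{n\log n}\bigr)&=n^{-K^2/2+o(1)},\\
\QQ\bigl(\max_{m\le n}|\gamma(m)|\le K\sqrt{n/\log n}\bigr)&=n^{-\pi^2/(8K^2)+o(1)}.
\end{align*}
The first holds also for the running maximum. In both cases the right side is $n^{-\beta/2+o(1)}$, with $\beta$ as stated.

Running maxima are monotone in $n$. So a path in $A$ satisfies the corresponding inequality for its running maximum at infinitely many of the times $\lfloor(1+\epsilon)^i\rfloor$, with $K$ altered by an amount that tends to zero with $\epsilon$. Only boundedly many of these times lie in each interval $(4^{k-1},4^k]$. Proposition \ref{prop:beta}(1) therefore gives $\beta(A)\ge\beta$.

Conversely, let $n_j=2^{j!}$ and $m_j=\lfloor n_j^{1-\epsilon}\rfloor$. For each large $j$, condition the increments of the walk on $[m_j,n_j]$ to form a path in the displayed event, with $n=n_j-m_j$. Leave the other increments unconditioned, and call the resulting law $\mu$. By Kolmogorov's inequality, $\mu$-almost surely
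\[
\max_{m\le m_j}|\gamma(m)|\le n_{j-1}+n_j^{1/2-\epsilon/4}\qquad\text{for all large }j.
\]
Hence $\mu(A)=1$. For $m_j\le n<m_{j+1}$, the density of $\mu$ on $\FF_n$ is at most $\prod_{i\le j}n_i^{\beta/2+o(1)}=n_j^{\beta/2+o(1)}$. Thus \eqref{frostman} holds with any exponent greater than $\beta/(1-\epsilon)$, and $\beta(A)\le\beta$.
\end{proof}

The function $e^{x^2/2}-x\int_0^xe^{y^2/2}\,dy$ is an even solution of $-f''+xf'=f$. So $p(K,K)=1$ exactly when $K$ is its positive zero, $1.3069\ldots$. Together with part (2), this proves \eqref{constants}. By part (3), the infimum over $u$ of the lower limit appearing there is $\pi/2$.

\section{An integral test}

Let $\bigl(b(n);n\ge0\bigr)$ be any non-decreasing sequence of non-negative integers. In this section we write
\[
A_n=\{\gamma:\gamma(m)\ge-b(m)\text{ for all }m\le n\},\qquad q_n=\QQ(A_n),\qquad A=\bigcap_nA_n.
\]

\begin{theorem}
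\label{thm:test}
The set $\TT(A)$ is almost surely non-empty if
\begin{equation}
\label{test}
\sum_{n\ge1}\frac1{n^{3/2}q_n}<\infty,
\end{equation}
and almost surely empty otherwise.
\end{theorem}

Since $q_n$ is monotone, \eqref{test} is equivalent to the convergence of $\sum_k(2^kq_{4^k})^{-1}$. Arguing as in \eqref{twotime} would lose a logarithm here, so we will iterate the conditional form of Theorem \ref{thm:cov}. For this purpose define
\[
\Phi_n(\gamma)=\frac{\one(\gamma\in A_n)}{q_n}\Bigl(1+\frac{\gamma(n)^+}{\sqrt n}\Bigr).
\]

\begin{lemma}
\label{lem:harnack}
For $1\le n\le N$,
\[
\QQ[\Phi_n^2]\le C/q_n,\qquad \QQ[\Phi_N|\FF_n]\le C\Phi_n,\qquad \QQ[\Phi_{16n}^2|\FF_n]\le C\Phi_n^2.
\]
\end{lemma}

\begin{proof}
For any integer $x$, let $h(n,x)$ be the probability that a walk started from $x$ at time $n$ stays at or above the barrier during $[n,N]$. It is non-decreasing in both $n$ and $x$. By Harris' inequality, $\QQ\bigl(A_n\cap\{\gamma(n)\ge\sqrt n\}\bigr)\ge cq_n$, and so
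\begin{equation}
\label{harris}
q_N\ge cq_n\,h\bigl(n,\lceil\sqrt n\rceil\bigr).
\end{equation}
As $b\ge0$, it follows that $q_{16n}\ge cq_n$. This gives the third inequality.

For $n<N$ and $x\ge0$, the Markov property and monotonicity in $n$ give $h(n,x)\ge\frac12\bigl(h(n,x-1)+h(n,x+1)\bigr)$. Hence $h(n,x)/(x+1)$ is non-increasing in $x\ge0$. Combining this with \eqref{harris} and the bound $h(n,\lceil\sqrt N\rceil)\ge c$, we obtain
\begin{equation}
\label{hbound}
h(n,x)\le C\Bigl(1+\frac{x^+\wedge\sqrt N}{\sqrt n}\Bigr)\frac{q_N}{q_n}.
\end{equation}

Now condition the walk from $x\ge-b(n)$ to respect the barrier during $[n,N]$. Its law is uniform on a distributive lattice of paths. By the FKG inequality, it is stochastically increased by conditioning further that it never goes below $x$. By the reflection principle, the displacement of the latter walk has second moment at most $CN$. Taking the starting point to be the origin at time $0$ gives the first inequality. On $A_n$, with $x=\gamma(n)$, we also get
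\[
\QQ[\Phi_N|\FF_n]\le C\,\frac{h(n,x)}{q_N}\Bigl(1+\frac{x^+}{\sqrt N}\Bigr).
\]
The second inequality follows from \eqref{hbound}, on considering the cases $x\le\sqrt N$ and $x>\sqrt N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
Suppose that \eqref{test} holds. Fix $u\in(0,1]$, let $k_0$ be the least $k\ge1$ with $2^{-k}\le u$, and put
\[
a_k=\EE\bigl[\Phi_{4^k}(S^0)\Phi_{4^k}(S^u)\bigr].
\]
For $k\le k_0$, Cauchy--Schwarz and Lemma \ref{lem:harnack} give $a_k\le C/q_{4^{k_0}}$. For $k>k_0$ consider the martingale $\QQ[\Phi_{4^k}|\FF_n]$, which is at most $C\Phi_n$ for $1\le n\le4^k$. Use Cauchy--Schwarz at time $4^{k_0}$, and then Theorem \ref{thm:cov} with $l=4^{j-1}$, $m=4^j$ and $n=4^{j+1}$. By Lemma \ref{lem:harnack} the result is
\[
a_k\le\frac C{q_{4^{k_0}}}+C\sum_{j=k_0}^{k-1}2^{k_0-j}a_{j-1}.
\]
The discrete Gronwall inequality gives $a_k\le C/q_{4^{k_0}}$ for all $k$, with $C$ independent of $u$. The integral of this bound over $u\in(0,1]$ is at most $C\sum_k(2^kq_{4^k})^{-1}$. So Lemma \ref{lem:second} applies with $\alpha=0$.

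For the converse we use Dirichlet's principle, whose short proof we recall. The signs at finitely many sites form a reversible Markov chain. Let ${\mathcal L}$ be its generator, and put $\DD(f,g)=-\EE[f{\mathcal L}g]$ and $\DD_1(f,g)=\DD(f,g)+\EE[fg]$. Let $\tau\ge0$ be the hitting time of a set $D$ of configurations, and let $v$ be the expectation of $e^{-\tau}$ as a function of the initial configuration. Then $v-{\mathcal L}v$ is non-negative and vanishes off $D$. Therefore, if $f\ge1$ on $D$,
\[
\EE[v]=\DD_1(v,v)\le\DD_1(f,v).
\]
By Cauchy--Schwarz $\EE[v]\le\DD_1(f,f)$, and so
\begin{equation}
\label{dirichlet}
\PP(\tau\le1)\le e\,\DD_1(f,f).
\end{equation}

Let $\chi_n=\one(S\in A_n)$. For $n\le N$ put $g=\QQ(A_N|\FF_n)$, which is an increasing function of the path and vanishes off $A_n$. Since $\Pi(A_n)$ depends only on signs at times before $n$,
\begin{multline*}
\DD(\chi_n,\chi_N)=\EE\bigl[\Pi(A_n)\chi_N\bigr]=\EE\bigl[\Pi(A_n)g(S)\bigr]\\
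\le\sum_z\EE\Bigl[\bigl(g(S)-g(S^{[z]})\bigr)^+\Bigr]=\EE\bigl[g(S)S(n)\bigr].
\end{multline*}
The last equality is Russo's formula: both sides are the derivative at zero of $\EE[g(S)]$ with respect to a common mean given to the signs. Now $g\le Cq_N\Phi_n$, and $\gamma(n)\le\sqrt n\,q_n\Phi_n$ on $A_n$. By Lemma \ref{lem:harnack} we conclude that $\DD(\chi_n,\chi_N)\le C\sqrt n\,q_N$.

Take $Z=\sum_{k=k_1}^{k_2}(2^kq_{4^k})^{-1}$ and $f=\sum_{k=k_1}^{k_2}\lambda_k\chi_{4^k}$, where $\lambda_k=(Z2^kq_{4^k})^{-1}$. Then $f=1$ when $S\in A_{4^{k_2}}$, and $\EE[f^2]\le q_{4^{k_1}}$. Moreover
\[
\DD(f,f)\le C\sum_{j\le k}\lambda_j\lambda_k2^jq_{4^k}=\frac CZ\sum_{j\le k}\lambda_j2^{j-k}\le\frac{C}Z.
\]
By \eqref{dirichlet}, $\TT(A)$ meets $[0,1]$ with probability at most $C(q_{4^{k_1}}+1/Z)$. If \eqref{test} fails, then $q_n\to0$, and $Z\to\infty$ as $k_2\to\infty$. Letting first $k_2$ and then $k_1$ tend to infinity shows that this probability is zero.
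\end{proof}

For constant $b$, the probability $q_n$ is of order $n^{-1/2}$, and we recover the recurrence theorem of \cite{fnrs}. The test also locates the threshold.

\begin{proposition}
Almost surely \eqref{sharp} holds.
\end{proposition}

\begin{proof}
Fix $K>0$ and an integer $j\ge0$. Let $b(n)=j+\lfloor K\sqrt n/\log n\rfloor$ for $n\ge8$, and $b(n)=b(8)$ for $n<8$. Put $U_n=\QQ[\gamma(n)+b(n)+1;A_n]$. For barriers with $b(n)=o(\sqrt n)$, Denisov, Sakhanenko and Wachtel, \cite{dsw}, prove that
\[
q_n\sim\sqrt{\frac2{\pi n}}\;U_n.
\]
If the walk first violates the barrier at time $m$, it is then exactly at $-b(m)-1$. Optional stopping therefore gives $U_{n+1}-U_n=\bigl(b(n+1)-b(n)\bigr)q_n$. Summing by parts,
\[
\log U_n\sim\sqrt{\frac2\pi}\sum_{m=1}^n\frac{b(m+1)-b(m)}{\sqrt m}\sim\frac K{\sqrt{2\pi}}\log\log n.
\]
Thus $q_n=n^{-1/2}(\log n)^{K/\sqrt{2\pi}+o(1)}$. Whatever the value of $j$, condition \eqref{test} holds if $K>\sqrt{2\pi}$ and fails if $K<\sqrt{2\pi}$. In the first case there is a $u$ for which the lower limit in \eqref{sharp} is at least $-K$. In the second, taking the union over $j$, there is no $u$ for which it exceeds $-K$.
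\end{proof}

\section{Generalisations}

Theorem \ref{thm:main} needs some hypothesis on $A$, because the upper bound in Theorem \ref{thm:general} is also best possible.

\begin{proposition}
If $0<\beta<2$ and $0<\alpha<1-\beta/2$, there is a compact null set $A$ with $\beta(A)\ge\beta$ and $\dim\TT(A)\ge\alpha$ almost surely.
\end{proposition}

\begin{proof}
Independently of the web, retain each finite path of length $4^j$, $j\ge1$, independently with probability $2^{-\beta}$. Let $B_k$ consist of the paths whose initial segments of lengths $4,\ldots,4^k$ are all retained, and let $A=\bigcap B_k$. The mean of $\QQ(B_k)$ is $2^{-\beta k}$. So almost surely $\QQ(B_k)\le k^22^{-\beta k}$ for large $k$, and $\beta(A)\ge\beta$.

For $0<u\le1$, the paths $S^0$ and $S^u$ agree for $n$ steps with probability at most $e^{-cun}$. Put $\Psi_k=2^{\beta k}\one_{B_k}$. Averaging over the retention as well as the web, $\Psi_k(S^0)$ has mean one, and the mean of $\Psi_k(S^0)\Psi_k(S^u)$ is at most
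\[
1+\sum_{j\ge1}2^{\beta j}\exp(-cu4^j)\le Cu^{-\beta/2}.
\]
The construction in Lemma \ref{lem:second} thus succeeds on $[0,1]$ with positive probability. By Fubini's theorem this remains true for some fixed outcome of the retention with $\beta(A)\ge\beta$. Ergodicity completes the proof as before.
\end{proof}

The distinction between general sets and monotone or macroscopic ones is peculiar to one space dimension. Consider the web on ${\mathbf Z}^d$, in which each space-time site carries a uniformly chosen unit coordinate vector, resampled at rate two. Define $\beta(A)$ by \eqref{content}, with $(2d)^{-|\sigma_i|}$ in place of $2^{-|\sigma_i|}$.

\begin{proposition}
Let $d\ge2$. For every null Borel set $A$, almost surely $\dim\TT(A)=1-\beta(A)/2$ if $\beta(A)\le2$, and $\TT(A)$ is empty otherwise.
\end{proposition}

\begin{proof}
Proposition \ref{prop:beta} holds with expansions in base $2d$. The first $n$ steps of the path change at rate at most $2n$, so the upper bound follows as in Theorem \ref{thm:general}.

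Identity \eqref{weights} holds with $1/(2d)$ in place of $1/2$. Accordingly $e_j-e_{j+1}$ is at least a constant times the Dirichlet energy of $f_j$ on a planar square lattice of mesh two through a maximum of $f_j$. As before, $f_j$ falls from $F$ to at most $F/2$ within $2/F$ steps. The effective resistance between points of ${\mathbf Z}^2$ at distance $r$ is at most $C\log(r+1)$. So, for any $\eta\in(0,1)$,
\[
e_j-e_{j+1}\ge cF^2/\log(4/F)\ge ce_j^{1+1/\eta}.
\]
Hence Proposition \ref{prop:nash} holds with the bound $C(1-\rho)^{-1}(n-m+1)^{-\eta}$.

In the proof of Theorem \ref{thm:cov}, a martingale increment is now a centred function of the next step. The product $\phi_j(S)\phi_j(S')$ becomes the inner product of two such functions, and the rest of that proof is unchanged. For $\beta(A)<\beta<2\eta$, the bound \eqref{twotime} becomes
\[
C+C\sum_{j\ge0}2^{\beta j}\min\bigl\{1,(u4^{\eta j})^{-1}\bigr\}\le Cu^{-\beta/(2\eta)}.
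\]
Apply Lemma \ref{lem:second}, and let $\eta\uparrow1$ and $\beta\downarrow\beta(A)$.
\end{proof}

We expect Theorems \ref{thm:examples} and \ref{thm:test} to have counterparts for the dynamical Brownian web, whose finite dimensional distributions were described in \cite{hw} and which was constructed in \cite{nrs}. We have not proved these. Nor do we have a general criterion for $\TT(A)$ to be non-empty in the case $\beta(A)=1$.

\end{document}
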